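# A one-page proof of the Tutte formula for the degree of a generalized star configuration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I_a$ be the ideal generated by all $a$-fold products of a list of linear forms. Anzis, Garrousian and Tohăneanu showed that $\deg I_a$ is a sum of consecutive coefficients of a shifted Tutte polynomial. We give a short, self-contained proof over any field by treating all $a$ at once. Each quotient $I_a/I_{a+1}$ has an elementary upper bound on its Hilbert series. By the binomial theorem these bounds add up to the Hilbert series of the polynomial ring, so all of them are sharp.

## 1. The theorem

Let $K$ be any field and $R=K[x_1,\dots,x_k]$. Let $\ell_1,\dots,\ell_n$ be linear forms spanning $R_1$. Repeated, proportional and zero forms are allowed. Put
$$I_a=(\ell_{i_1}\cdots\ell_{i_a}: i_1<\dots<i_a),$$
with $I_0=R$ and $I_a=0$ for $a>n$. If $R/I$ is finite-dimensional, $\deg I$ means $\dim_K R/I$. Otherwise it is the normalized leading coefficient of the Hilbert polynomial of $R/I$.

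For $S\subseteq[n]=\{1,\dots,n\}$, let $\rho(S)=\dim\operatorname{span}(\ell_i:i\in S)$ be its *rank* and $\kappa(S)=k-\rho(S)$ its *corank*. The Tutte polynomial $T$ and the numbers $c_{i,m}$ and $p_i$ are defined by
$$T(x+1,y)=\sum_{U\subseteq[n]}x^{\kappa(U)}(y-1)^{|U|-\rho(U)}=\sum_{i,m}c_{i,m}x^iy^m,\qquad p_i=\max\{m:c_{i,m}\ne0\}.$$

The associated linear code is $\mathcal C=\{(\ell_1(v),\dots,\ell_n(v)):v\in K^k\}$. For $0\le i\le k$, its generalized Hamming weight $d_i$ is the least size of the support of an $i$-dimensional subspace of $\mathcal C$. We set $d_{k+1}=\infty$, and $c_{i,m}=0$ for $m<0$.

**Theorem 1** (Anzis–Garrousian–Tohăneanu [1, Theorem 2.8]). *Let $0\le r\le k$ and $a=d_r+j$, where $1\le j\le d_{r+1}-d_r$. Then*
$$\deg I_a=\sum_{s=0}^{j-1}c_{r,\,p_r-s}.$$

### Previous work

The proof in [1] is the only explicit proof I know. It has four stages:

1. Determine the height and the minimal primes of $I_a$.
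2. Find the top-dimensional primary components by localizing and applying Tohăneanu's theorem [6, Theorem 3.1] that $I_a=(x_1,\dots,x_k)^a$ for $a\le d_1$.
3. Add up the degrees of these components.
4. Match the sum with Tutte coefficients by induction on $j$. This needs an alternating binomial identity, which is proved by a further double induction.

Over $\mathbb C$, a second route is implicit in the literature. Burity, Tohăneanu and Xie [4] found a full primary decomposition of $I_a$ and proved that $I_a$ has a linear resolution, as conjectured in [1]. Their decomposition identifies $I_a$, in degrees at least $a$, with a fat point ideal of the arrangement. Ardila and Postnikov [2, Section 5] had computed the Hilbert series of those ideals from their theory of power ideals. This route gives more than the degree, but it rests on two substantial theorems.

### What is new

The contribution is the proof in Section 2. It uses only linear algebra, the binomial theorem and the additivity of Hilbert series. It needs no minimal primes, localization, primary decomposition, deletion–contraction or inverse systems, and it invokes no result from the papers above. Along the way it determines each $R$-module $I_a/I_{a+1}$; see (3). I have not found that description in the literature.

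Two ingredients are classical, and both are proved in full below. Step 1 is a form of the activity expansion of Tutte and Crapo [5]. The rewriting in Step 2 is the "lexicographic compression" used by Berget [3, proof of Lemma 6.2], who credits Forge–Las Vergnas, Ardila and Ardila–Postnikov. Berget obtains the matching lower bound, for a finite-dimensional space of products, by deletion–contraction. The new point is Step 3: when the rewriting is applied to the modules $I_a/I_{a+1}$, no separate lower bound is needed, because these modules are the layers of a filtration of $R$.

## 2. The proof

Write $H(M)=\sum_m(\dim_K M_m)t^m$ for the Hilbert series of a graded module. For $S\subseteq[n]$ put
$$f_S=\prod_{i\notin S}\ell_i,\qquad \mathfrak p_S=(\ell_i:i\in S).$$
Then $I_b$ is generated by the $f_S$ with $|S|=n-b$. The ring $R/\mathfrak p_S$ is a polynomial ring in $\kappa(S)$ variables, so $H(R/\mathfrak p_S)=(1-t)^{-\kappa(S)}$.

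Call $e\in[n]$ **active** for $S$ if $\ell_e\in\operatorname{span}(\ell_i:i\in S,\ i<e)$. Call $S$ **full** if it contains all its active indices.

### Step 1. The Tutte polynomial counts full sets

Adding an active index to $S$, or removing one from $S$, changes none of the spaces $\operatorname{span}(\ell_i:i\in S,\ i<e)$ for $1\le e\le n+1$. So it changes neither the rank nor the set of active indices. Hence each $U\subseteq[n]$ arises by deleting active indices from exactly one full set, namely the union of $U$ with its active indices.

The non-active elements of $S$ index a basis of $\operatorname{span}(\ell_i:i\in S)$. So a full set $S$ has exactly $|S|-\rho(S)$ active indices, and $|U|-\rho(U)$ is the number of them that $U$ keeps. Grouping the terms of $T$ by full sets and using the binomial theorem gives
$$T(x+1,y)=\sum_{S\text{ full}}x^{\kappa(S)}y^{|S|-\rho(S)}.\tag{1}$$
Thus $c_{i,m}$ is the number of full sets of corank $i$ and size $k-i+m$.

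### Step 2. Full sets generate

Suppose $S$ is not full. Then there is $e\notin S$ with $\ell_e=\sum_{i\in S,\,i<e}\lambda_i\ell_i$ for some $\lambda_i\in K$. Therefore
$$f_S=\ell_e\,f_{S\cup\{e\}}=\sum_{i\in S,\ i<e}\lambda_i\,f_{(S\cup\{e\})\setminus\{i\}}.$$
Each set on the right has the same size as $S$ and a larger sum of elements, so repeated rewriting terminates. Hence $I_b$ is generated by the $f_S$ with $S$ full and $|S|=n-b$.

For such an $S$ and any $i\in S$, we have $\ell_if_S=f_{S\setminus\{i\}}\in I_{b+1}$. So for $0\le b\le n$, sending the generator of the summand indexed by $S$ to $f_S$ defines a graded surjection
$$\varphi_b:\bigoplus_{\substack{S\text{ full}\\|S|=n-b}}(R/\mathfrak p_S)(-b)\longrightarrow I_b/I_{b+1}.$$

### Step 3. Every $\varphi_b$ is an isomorphism

Put $x=t/(1-t)$ and $y=1/t$, so that $y-1=1/x$. By (1), and then by the definition of $T$, the Hilbert series of the sources of $\varphi_0,\dots,\varphi_n$ add up to
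$$\sum_{S\text{ full}}\frac{t^{\,n-|S|}}{(1-t)^{\kappa(S)}}
=t^{n-k}\,T(x+1,y)
=t^{n-k}\sum_{U\subseteq[n]}x^{k-|U|}
=t^{n-k}x^ky^n
=\frac1{(1-t)^k}.\tag{2}$$
Since $R=I_0\supseteq I_1\supseteq\dots\supseteq I_{n+1}=0$, the Hilbert series of the targets add up to $H(R)$, which is also $(1-t)^{-k}$. Thus $\sum_bH(\ker\varphi_b)=0$, and every kernel is zero:
$$I_b/I_{b+1}\;\cong\bigoplus_{\substack{S\text{ full}\\|S|=n-b}}(R/\mathfrak p_S)(-b).\tag{3}$$
Summing over $b<a$ gives
$$H(R/I_a)=\sum_{\substack{S\text{ full}\\|S|>n-a}}\frac{t^{\,n-|S|}}{(1-t)^{\kappa(S)}}.\tag{4}$$

### Step 4. Reading off the degree

A term of (4) with corank $i\ge1$ contributes to the Hilbert polynomial a polynomial of degree $i-1$ with leading coefficient $1/(i-1)!$. A term with corank $0$ contributes one dimension in a single degree. So $\deg I_a$ is the number of sets of largest corank in (4). This includes the case where $R/I_a$ is finite-dimensional.

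The codewords vanishing on $S$ form a space of dimension $\kappa(S)$. So $S$ avoids the support of some $i$-dimensional subcode exactly when $\kappa(S)\ge i$. That is,
$$n-d_i=\max\{|S|:\kappa(S)\ge i\}\qquad(0\le i\le k).$$

Since $a\le d_{r+1}$, every set in (4) has corank at most $r$. Let $S_0$ be a largest set of corank at least $r$. It is full, because adding an active index preserves corank. Its size is $n-d_r>n-a$, so it occurs in (4) and has corank exactly $r$. Therefore $\deg I_a$ is the number of full sets of corank $r$ whose size is one of
$$n-d_r,\quad n-d_r-1,\quad\dots,\quad n-d_r-(j-1).$$

Finally, $S_0$ is a largest full set of corank $r$, so Step 1 gives $k-r+p_r=n-d_r$. By Step 1 again, there are $c_{r,p_r-s}$ full sets of corank $r$ and size $n-d_r-s$. Summing over $0\le s\le j-1$ proves Theorem 1. ∎

## 3. An example and two by-products

Nothing in this section is needed for Theorem 1.

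**Example.** Take $(\ell_1,\ell_2,\ell_3)=(x_1,x_1,x_2)$, so $d_1=1$ and $d_2=3$. The full sets are
$$\{1,2,3\},\quad\{2,3\},\quad\{1,2\},\quad\{2\},\quad\{3\},\quad\emptyset.$$
Hence $T(x+1,y)=y+1+xy+2x+x^2$, and (2) reads
$$1+\Big(t+\frac t{1-t}\Big)+\frac{2t^2}{1-t}+\frac{t^3}{(1-t)^2}=\frac1{(1-t)^2}.$$
The first two groups form the Hilbert series of $R/I_2=R/(x_1^2,x_1x_2)$, and $\deg I_2=1=c_{1,1}$. The first three form the Hilbert series of $R/I_3=R/(x_1^2x_2)$, and $\deg I_3=3=c_{1,1}+c_{1,0}$.

The isomorphism (3) also gives short proofs of two other known results.

**Corollary 2.** *Let $1\le a\le n$.*

1. *([1, Proposition 2.10].) The minimal number of generators of $I_a$ is $\sum_{u=0}^{k}c_{k-u,\,n-a-u}$.*
2. *(Conjectured in [1], proved in [4].) The ideal $I_a$ has a linear free resolution.*

*Proof.* For the first claim, take the degree $a$ part of (3) with $b=a$. It shows that $\dim_K(I_a)_a$ is the number of full sets of size $n-a$. By Step 1, exactly $c_{k-u,\,n-a-u}$ of these have rank $u$.

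For the second claim, (3) gives a finite filtration of $R/I_a$ with factors $(R/\mathfrak p_S)(-b)$, where $b\le a-1$. Such a factor is resolved by a shifted Koszul complex on independent linear forms, so its $\operatorname{Tor}_i^R(-,K)$ is concentrated in degree $i+b$. By the long exact sequence, $\operatorname{Tor}^R_i(R/I_a,K)$ vanishes in degrees above $i+a-1$. For $i\ge1$ it also vanishes in degrees below $i+a-1$, because $I_a$ is generated in degree $a$. ∎

## References

[1] B. Anzis, M. Garrousian and Ş. O. Tohăneanu, *Generalized star configurations and the Tutte polynomial*, J. Algebraic Combin. 46 (2017), 165–187. arXiv:1604.01311.

[2] F. Ardila and A. Postnikov, *Combinatorics and geometry of power ideals*, Trans. Amer. Math. Soc. 362 (2010), 4357–4384; correction, ibid. 367 (2015), 3759–3762. arXiv:0809.2143.

[3] A. Berget, *Products of linear forms and Tutte polynomials*, European J. Combin. 31 (2010), 1924–1935. arXiv:0906.4774.

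[4] R. Burity, Ş. O. Tohăneanu and Y. Xie, *Homological properties of ideals generated by fold products of linear forms*, Michigan Math. J. 74 (2024), 797–824. See also arXiv:2004.07430.

[5] H. H. Crapo, *The Tutte polynomial*, Aequationes Math. 3 (1969), 211–229.

[6] Ş. O. Tohăneanu, *On the De Boer–Pellikaan method for computing minimum distance*, J. Symbolic Comput. 45 (2010), 965–974.
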